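# Packings of rational symplectic 4-manifolds by Lagrangian projective planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the largest number of pairwise disjoint Lagrangian real projective planes in $\mathbb{CP}^2\# n\overline{\mathbb{CP}}{}^2$, over all symplectic forms and for every $n$. It equals $n+1,\ n,\ n-1,\ n-1$ for $n\equiv 0,1,2,3 \pmod 4$ respectively.

For $n\le 9$ we solve the problem for each symplectic form separately, by deciding which collections of mod 2 homology classes have disjoint representatives. The answer is stated in terms of the homology lattice. The proof uses K3 surfaces with a non-symplectic involution and reflections in hyperbolic lattices.

As an application, a monotone del Pezzo surface contains two disjoint Lagrangian projective planes exactly when its degree is 2, and it never contains three.

## Introduction

### 0.1. Historical remarks and the packing problem

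A *Lagrangian plane* will mean an embedded Lagrangian $\mathbb{RP}^2$ in a closed symplectic 4-manifold. A *packing* is a collection of pairwise disjoint Lagrangian planes. A Lagrangian plane has odd self-intersection mod 2, so $S^2\times S^2$ contains none. The other rational 4-manifolds are
$$X_n=\mathbb{CP}^2\# n\overline{\mathbb{CP}}{}^2,\qquad n\ge 0 .$$
The packing problem asks how many planes a packing of $X_n$ can have, and which homology classes they can represent.

Already for one plane the answer depends on the symplectic form. Audin [Au] found a congruence for the class of a plane. Biran [Bi] showed that the standard $\mathbb{RP}^2\subset\mathbb{CP}^2$ meets every sufficiently large symplectic ball. Borman, Li and Wu [BLW] studied existence and uniqueness of Lagrangian planes by replacing them with symplectic spheres of square $-4$. Shevchishin and Smirnov [SS] used this surgery and the Kähler cone to show that a plane in the triple blow-up of a ball forces the triangle inequalities on the three sizes. We use the surgery in the same way as these two papers. Condition (ii) of Theorem 0.2 is the general form of the inequalities of [Bi] and [SS].

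Non-orientable Lagrangians of arbitrary genus are studied in [DHL]. The analogous packing problem for pinwheels in $\mathbb{CP}^2$ was solved by Evans and Smith [ES]. To our knowledge, neither the sharp bound for packings of $X_n$ nor a criterion for an arbitrary number of planes has appeared before.

### 0.2. Packings and K3 surfaces

Surgery turns a packing by $k$ planes into $k$ disjoint spheres of square $-4$ in another 4-manifold $Y$. Necessary conditions come from pseudoholomorphic curves on $Y$. The difficulty is the converse, since one must produce disjoint spheres in prescribed classes of negative expected dimension.

For $n\le9$ we obtain all these spheres at once, as rational components of the branch curve of a K3 double cover of $Y$. We use Nikulin's theory of non-symplectic involutions [N1, N2] and the description of their quotient surfaces in [AN, Chapter 2].

Section 1 describes the surgery and its effect on homology. Section 2 attaches a K3 surface to a collection of mod 2 classes. Section 3 proves the criterion for $n\le 9$. Section 4 finds the largest packings for all $n$ and gives applications. The facts about lattices that we use are stated in the Appendix.

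### 0.3. Final results

Put
$$\nu(n)=\begin{cases}n+1,& n\equiv0\pmod 4,\\ n,& n\equiv 1\pmod 4,\\ n-1,& n\equiv 2,3\pmod 4.\end{cases}$$

**Theorem 0.1.** *Let $n\ge0$. For every symplectic form on $X_n$, a packing has at most $\nu(n)$ planes. For some symplectic form on $X_n$ there is a packing by exactly $\nu(n)$ planes.*

Now fix a symplectic form on $X=X_n$. We identify homology with cohomology, and write $\omega$ for the class of the form and $K$ for the canonical class. For $A\in H_2(X;\mathbb Z/2)$ put $P(A)=a^2 \bmod 4$, where $a$ is any integral lift of $A$.

An integral class $u$ is a *triangle class* if $u^2=-3$ and $K\cdot u=-1$. An integral class $\alpha$ is a *root* if $\alpha^2=-2$ and $K\cdot\alpha=0$. Congruences between classes are always mod 2.

**Theorem 0.2.** *Let $X=X_n$, $n\le 9$, carry any symplectic form. Classes $A_1,\dots,A_k\in H_2(X;\mathbb Z/2)$ are represented by pairwise disjoint Lagrangian planes if and only if the following conditions hold.*

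*(i) $P(A_i)=1$ for all $i$, and $A_i\cdot A_j=0$ for $i\ne j$.*

*(ii) $\omega\cdot u>0$ for every triangle class $u$ congruent to one of the $A_i$.*

*(iii) $\omega\cdot\alpha\neq0$ for every root $\alpha$ congruent to one of the sums $A_i+A_j$, $i\ne j$.*

*(iv) If $n=8$, then no $A_i$ is congruent to $K$.*

Each condition involves at most two of the classes. Thus, for $n\le9$, classes that can be represented disjointly two at a time can be represented disjointly all at once. For $n\ge10$ we determine the maximum over all forms, but we do not obtain a criterion for a fixed form.

## 1. Lagrangian planes and spheres of square $-4$

### 1.1. Basic facts about rational symplectic 4-manifolds

We use the following known results.

**(F1)** A closed symplectic 4-manifold with $b_1=0$ is rational if $K\cdot\omega<0$ [Liu, OO]. It is also rational if it contains a symplectic sphere of positive square [M1].

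**(F2)** For every symplectic form on $X_n$ there is an orthogonal basis $H,E_1,\dots,E_n$ of $H_2(X_n;\mathbb Z)$ with
$$H^2=1,\quad E_i^2=-1,\quad K=-3H+\textstyle\sum E_i,\quad \omega\cdot H>0$$
[LL2]. We call such a basis *standard*. For $n\le9$, every class $e$ with $e^2=K\cdot e=-1$ is represented by a symplectic sphere, so $\omega\cdot e>0$.

For $n\le 9$ we have $K^2=9-n\ge0$. Hence $-K$ lies in the closure of the half of the positive cone that contains $\omega$, and $K\cdot\omega<0$.

**(F3)** Let $X$ and $X'$ be symplectic manifolds diffeomorphic to $X_n$, $n\le 9$. Every isometry $H_2(X';\mathbb Z)\to H_2(X;\mathbb Z)$ that matches the canonical classes and the symplectic classes is induced by a symplectomorphism.

This is the uniqueness of symplectic blow-ups. The classes $E_i$ and their preimages are represented by disjoint exceptional spheres. Blowing these down gives two copies of $\mathbb{CP}^2$ of the same volume, and the space of embeddings of balls of given sizes in $\mathbb{CP}^2$ is connected [M2].

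**(F4)** Let $Y$ be a rational symplectic 4-manifold and let $y^2-K_Y\cdot y\ge0$. For every tame almost complex structure $J$, one of the classes $y$ and $K_Y-y$ is zero or is represented by a possibly reducible $J$-holomorphic curve. This follows from the wall-crossing formula [LL1], Taubes' theorem [Ta] and Gromov compactness.

**(F5)** The class $A$ of a Lagrangian plane satisfies $P(A)=1$ [Au].

By (F5), the classes of a packing satisfy condition (i). They are therefore orthonormal mod 2, and in particular linearly independent.

### 1.2. The surgery

Let $L_1,\dots,L_k$ be a packing of $X$. Choose small Weinstein disc bundles $T_i\subset T^*L_i$ for the round metric, and make symplectic cuts along their boundaries [Le, BLW]. This gives a closed symplectic manifold $Y$ with disjoint symplectic spheres $C_1,\dots,C_k$ of square $-4$. Their areas can be taken equal.

Conversely, suppose $Y$ contains such spheres, of any areas. For each $i$, form the symplectic sum [Go] with a suitably scaled $\mathbb{CP}^2$, along $C_i$ and the conic $z_0^2+z_1^2+z_2^2=0$. The conic misses $\mathbb{RP}^2$, so the sum $X$ has a packing by $k$ planes. We call $X$ the *rational blow-down* of $Y$.

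In both constructions
$$X=N\cup\bigcup T_i,\qquad Y=N\cup\bigcup U_i,$$
where $U_i$ is a tubular neighbourhood of $C_i$ and the two forms agree on $N$. The $T_i$ are rational homology balls. Hence $b_1(X)=b_1(Y)$, and there is an orthogonal decomposition
$$H_2(Y;\mathbb Q)=H_2(X;\mathbb Q)\oplus\mathbb QC_1\oplus\dots\oplus\mathbb QC_k .$$
The symplectic class $\Omega$ and the canonical class $K_Y$ project to $\omega$ and $K$. Adjunction gives $K_Y\cdot C_i=2$, so
$$K_Y=K-\tfrac12\textstyle\sum C_i. \tag{1}$$
If every $C_i$ has area $4\varepsilon$, then
$$\Omega=\omega-\varepsilon\textstyle\sum C_i,\qquad K_Y\cdot\Omega=K\cdot\omega-2k\varepsilon. \tag{2}$$

Write a class $y\in H_2(Y;\mathbb Z)$ as
$$y=\tfrac12u-\tfrac14\textstyle\sum m_iC_i,\qquad m_i=y\cdot C_i,\quad u=u(y)\in H_2(X;\mathbb Q).$$
With $\Omega$ as in (2), we have
$$4y^2=u^2-\sum m_i^2,\qquad 2K_Y\cdot y=K\cdot u-\sum m_i,\qquad \Omega\cdot y=\tfrac12\,\omega\cdot u-\varepsilon\sum m_i. \tag{3}$$

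### 1.3. The homology lattice of $Y$

**Lemma 1.1.** *Suppose that $H_1(X;\mathbb Z)=0$, and let $A_i$ be the class of $L_i$.*

*(a) The map $H_2(Y;\mathbb Z)\to\mathbb Z^k$, $y\mapsto(m_i)$, is surjective.*

*(b) The classes $u(y)$ are exactly the integral classes whose reduction mod 2 lies in the span of the $A_i$.*

*(c) $u(y)\equiv\sum m_iA_i$.*

*Proof.* In the exact sequence
$$H_2(N)\to H_2(X)\to H_2(X,N)=(\mathbb Z/2)^k\to H_1(N)\to0,$$
the second map is $x\mapsto(x\cdot A_i)$. It is surjective because the $A_i$ are orthonormal. So $H_1(N)=0$, and the image of $H_2(N)$ is
$$\Lambda=\{x\in H_2(X;\mathbb Z): x\cdot A_i=0\text{ for all }i\}.$$
The sequence of the pair $(Y,N)$ now gives $H_1(Y)=0$ and (a). It also identifies $\Lambda$ with the orthogonal complement of the $C_i$ in $H_2(Y;\mathbb Z)$.

The lattice $H_2(Y;\mathbb Z)$ is unimodular and $\Lambda$ is primitive in it. Hence the projection $y\mapsto u(y)/2$ maps it onto $\Lambda^*$. The lattice $\Lambda^*$ is generated by $H_2(X;\mathbb Z)$ and halves of lifts of the $A_i$. This proves (b).

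If all $m_i$ vanish, then $u(y)\in2\Lambda$. So $u(y)\bmod 2$ depends only on $(m_i)$, and defines a homomorphism from $\mathbb Z^k$ onto the span of the $A_i$. For $k=1$ this proves (c).

In general, take $y$ with $m_i=1$ and $m_j=0$ for $j\ne i$. It comes from $H_2(N\cup U_i)$. It therefore defines a class, with the same $u$, in the manifold obtained by surgery on $L_i$ alone. The case $k=1$ gives $u(y)\equiv A_i$, and (c) follows by linearity. ∎

Adding $C_i$ to $y$ changes $m_i$ by $-4$ and does not change $u(y)$. This gives the following consequence.

**Corollary 1.2.** *An integral class $u$ is congruent to $A_1+\dots+A_k$ if and only if $u=u(y)$ for some $y$ with all $m_i=\pm1$.*

## 2. Orthogonal systems and K3 surfaces with non-symplectic involution

### 2.1. The main invariants of an orthogonal system

Let $X=X_n$ and $V=H_2(X;\mathbb Z/2)$. A sequence $A_1,\dots,A_k\in V$, $k\ge1$, satisfying condition (i) will be called an *orthogonal system*. Let $V'\subset V$ be its orthogonal complement. Define
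$$r=n+1+k,\qquad a=\dim V'=n+1-k,\qquad
\delta=\begin{cases}0,&K\equiv\sum A_i,\\1,&\text{otherwise.}\end{cases}$$

The class $K$ is characteristic, so $K\cdot A_i=1$ for all $i$. Thus $\delta=0$ exactly when $K\bmod 2$ lies in the span of the $A_i$. Equivalently, $P$ takes only even values on $V'$. Condition (iv) says precisely that
$$(r,a,\delta)\ne(10,8,0).$$

The Gauss sum of $P$ is multiplicative under orthogonal sums. Write $\mathrm i=\sqrt{-1}$. Computing the sum over $V$ in a standard basis, and again using the $A_j$ and $V'$, we get
$$(1+\mathrm i)(1-\mathrm i)^n=(1+\mathrm i)^k\sum_{x\in V'}\mathrm i^{P(x)}. \tag{4}$$

**Lemma 2.1.** *Let $n\le9$. Two orthogonal systems with the same $k$ and $\delta$ are related by an isometry of $H_2(X;\mathbb Z)$ that fixes $K$.*

*Proof.* By (A2), the map $A_i\mapsto A_i'$ extends to an automorphism of $(V,P)$. The form $P/2$ is the discriminant form of the even hyperbolic 2-elementary lattice $H_2(X;\mathbb Z)(2)$. By (A3), the automorphism lifts to an isometry of $H_2(X;\mathbb Z)$.

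By (A4), this isometry is a product of reflections in roots and in vectors of square $\pm1$. Reflections of the second kind are trivial mod 2, so we may delete them from the product. The remaining factors fix $K$. ∎

### 2.2. Reminder on non-symplectic involutions

The following facts are due to Nikulin [N1, N2]. They rest on the Torelli theorem and the surjectivity of the period map. We use them in the form given in [AN, Chapter 2].

Let $S$ be an even hyperbolic lattice of rank $r$, primitively embedded in the K3 lattice, with $S^*/S\cong(\mathbb Z/2)^a$. Put $\delta=0$ if all squares in $S^*$ are integers, and $\delta=1$ otherwise. There is a K3 surface $\widetilde Y$ with Picard lattice $S$. It has a non-symplectic involution $\theta$ whose invariant lattice is $S$.

Suppose that $(r,a,\delta)$ is neither $(10,8,0)$ nor $(10,10,0)$. Then $Y=\widetilde Y/\theta$ is a smooth rational surface of Picard number $r$. The branch curve is a disjoint union of smooth irreducible curves
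$$B+C_1+\dots+C_k\in|-2K_Y|. \tag{5}$$
Here $k=(r-a)/2$, and the $C_i$ are rational of square $-4$. The curve $B$ has genus $g=(22-r-a)/2$ and square $4g-4$. Finally,
$$\delta=0\iff \tfrac14\left(\pm B\pm C_1\pm\dots\pm C_k\right)\in H_2(Y;\mathbb Z)\ \text{ for some choice of signs.} \tag{6}$$

### 2.3. The surface attached to an orthogonal system

**Proposition 2.2.** *Let $A_1,\dots,A_k$ be an orthogonal system in $X=X_n$, $n\le9$, satisfying (iv). There is a smooth projective rational surface $Y$, with disjoint smooth rational curves $C_1,\dots,C_k$ of square $-4$, that has the following properties.*

*(a) Every irreducible curve of negative square other than the $C_i$ is a $(-1)$-curve $E$ with $\sum E\cdot C_i\le2$.*

*(b) For every Kähler form on $Y$, the rational blow-down $X'$ along the $C_i$ is diffeomorphic to $X_n$.*

*(c) There is an isometry from the orthogonal complement of the $C_i$ in $H_2(Y;\mathbb Q)$ onto $H_2(X;\mathbb Q)$, independent of the Kähler form, with these properties: it takes $H_2(X';\mathbb Z)$ to $H_2(X;\mathbb Z)$, the class $K_{X'}$ to $K$, and the classes of the $k$ planes to $A_1,\dots,A_k$.*

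*Proof.* Consider the finite quadratic form $q=P/2$ on $V'$, with values in $\mathbb Q/2\mathbb Z$. By (4), its signature is $1-n-k=2-r \pmod 8$. We have $r>a$. Since $r+a=2n+2\le20$, we also have $22-r>a$.

By (A1), there is an even lattice $S$ of signature $(1,r-1)$ with discriminant form $q$, and it embeds primitively in the K3 lattice. Its invariants are the $(r,a,\delta)$ of the system. They differ from $(10,8,0)$ by (iv), and from $(10,10,0)$ because $k\ge1$. Let $Y$ be the surface of Section 2.2. The curve $B$ has genus $10-n\ge1$, so it is nef.

(a) Let $E$ be an irreducible curve of negative square other than the $C_i$. By (5), $K_Y\cdot E\le0$. So $E$ is a smooth rational curve of square $-1$ or $-2$.

If $E^2=-2$, then $E$ misses the branch curve. Its preimage consists of two disjoint curves of square $-2$, exchanged by $\theta$. This is impossible because $\theta$ acts trivially on the Picard lattice. If $E^2=-1$, then (5) gives $\sum E\cdot C_i=2-E\cdot B\le2$.

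(b) By (1) and (5), $K_{X'}=-B/2$. Its product with the symplectic class is negative, so $X'$ is rational by (F1). We have $b_2(X')=r-k=n+1$. The intersection form of $X'$ is odd by (F5), so $X'$ is diffeomorphic to $X_n$.

(c) By Lemma 1.1, $H_2(X';\mathbb Z)$ consists of the classes $u(y)/2$ with all $m_i$ even. The same lemma expresses the classes $A_i'$ of the planes in terms of $Y$. So these data do not depend on the Kähler form.

Since $B=-2K_{X'}$, formula (6) and Corollary 1.2 show that $K_{X'}\equiv\sum A_i'$ exactly when $\delta=0$. Identify standard bases of $X'$ and $X$, and apply Lemma 2.1. ∎

**Remark 2.3.** For $n\le8$, contracting the curves orthogonal to $B$ turns $Y$ into a log del Pezzo surface of index 2. The triples $(r,a,\delta)$ that occur are the forty with $k\ge1$ in the classification of [AN].

## 3. Classification of packings for $n\le 9$

This section proves Theorem 0.2.

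### 3.1. Necessity

Condition (i) was noted in Section 1.1. For the other conditions we perform the surgery on one or two planes of the packing, with $\Omega$ as in (2). Then $K_Y\cdot\Omega<0$, so $Y$ is rational by (F1). We repeatedly use the congruence $y^2\equiv K_Y\cdot y\pmod 2$.

*Condition (iv).* Suppose that $n=8$ and that a plane has class $K \bmod 2$. Perform the surgery on this plane. By Corollary 1.2, there is a class $y$ with $u(y)=K$ and $m_1=\pm1$.

Formula (3) gives $y^2=0$ and $K_Y\cdot y=(1-m_1)/2$. By parity, $m_1=1$. Then $K_Y=2y$ by (1), so the intersection form of $Y$ is even. This is impossible for a rational manifold with $b_2=10$.

*Condition (iii).* Let $\alpha\equiv A_1+A_2$ be a root with $\omega\cdot\alpha=0$. Perform the surgery on $L_1$ and $L_2$. Choose $y$ with $u(y)=\alpha$ and $m_1,m_2=\pm1$.

Then $y^2=-1$ and $K_Y\cdot y=-(m_1+m_2)/2$. By parity, $m_1=m_2$. After changing the signs of $y$ and $\alpha$ if necessary, we have $m_1=m_2=1$. Now $y^2-K_Y\cdot y=0$, while
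$$\Omega\cdot y=-2\varepsilon<0,\qquad \Omega\cdot(K_Y-y)=K\cdot\omega-2\varepsilon<0 .$$
This contradicts (F4).

*Condition (ii).* Perform the surgery on $L_1$ only. Choose a tame $J$ that makes $C_1$ holomorphic and is generic away from $C_1$. We claim that
$$K\cdot D\le0\quad\text{for every irreducible $J$-holomorphic curve } D\subset Y. \tag{7}$$

For $D=C_1$ the product is zero. Otherwise put $m=D\cdot C_1\ge0$ and $v=u(D)$. Since $\Omega\cdot D>0$, formula (3) gives $\omega\cdot v>0$.

If $v^2\ge0$, then $v$ and $-K$ lie in the closure of the same half of the positive cone. Hence $K\cdot v\le0$.

If $v^2=4D^2+m^2<0$, then $D^2<0$. Let $g$ be the geometric genus of $D$. Genericity gives $K_Y\cdot D\le g-1$, and adjunction gives $D^2+K_Y\cdot D\ge2g-2$. These force $g=0$ and $D^2=K_Y\cdot D=-1$. Then $m\le1$, and $K\cdot v=m-2<0$.

Since $K\cdot D=K\cdot v/2$, this proves (7).

Now let $u\equiv A_1$ be a triangle class. Choose $y$ with $u(y)=u$ and $m_1=\pm1$. Then $y^2=-1$ and $K_Y\cdot y=-(1+m_1)/2$. By parity $m_1=1$, so (F4) applies to $y$. We have
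$$K\cdot(K_Y-y)=K^2+\tfrac12>0 .$$
By (7), the class $K_Y-y$ is neither zero nor represented by a $J$-holomorphic curve. Hence $y$ is represented by one, and
$$\omega\cdot u=2\,\Omega\cdot y+2\varepsilon>0 .$$

### 3.2. Sufficiency

Assume (i)–(iv). Take the surface $Y$ of Proposition 2.2, and regard $H_2(X;\mathbb R)$ as the orthogonal complement of the $C_i$ by part (c).

Let $G$ be the group of isometries of $H_2(X;\mathbb Z)$ that fix $K$ and permute the $A_i$. It preserves the half of the positive cone that contains $\omega$. Conditions (ii) and (iii) are invariant under $G$. So is positivity on all classes $e$ with $e^2=K\cdot e=-1$.

By Proposition 2.2(a), formula (3) and Lemma 1.1, every $(-1)$-curve $E$ on $Y$ has one of four types:

| Type | Non-zero numbers $E\cdot C_i$ | The class $u(E)$ |
|---|---|---|
| I | none | $2e$, where $e^2=K\cdot e=-1$ |
| II | $m_i=1$ | a triangle class congruent to $A_i$ |
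| III | $m_i=m_j=1$, $i\ne j$ | a root congruent to $A_i+A_j$ |
| IV | $m_i=2$ | a class of square $0$ |

Fix an ample class $h$ on $Y$, and let $h'$ be its projection to $H_2(X;\mathbb Q)$. Then $h'^2\ge h^2>0$ and $K\cdot h'=-B\cdot h/2<0$. So $h'$ and $\omega$ lie in the same half of the positive cone. For every $(-1)$-curve $E$,
$$h'\cdot u(E)=2h\cdot E+\tfrac12\textstyle\sum m_i\,h\cdot C_i>0. \tag{8}$$

**Lemma 3.1.** *There is $\omega'\in G\omega$ such that $\omega'\cdot u(E)>0$ for every $(-1)$-curve $E$ on $Y$.*

*Proof.* The group $G$ acts properly discontinuously on the hyperbolic space of $H_2(X;\mathbb R)$. Hence the product with $h'$ attains a minimum on the orbit $G\omega$. Let $\omega'$ be a point where it does.

For type I the required inequality follows from (F2), and for type II from (ii). For type IV, (8) shows that $u(E)$ is a non-zero vector on the boundary of the half-cone containing $\omega'$. So the inequality holds there too.

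For type III put $\alpha=u(E)$. The reflection $s_\alpha(x)=x+(x\cdot\alpha)\alpha$ fixes $K$, exchanges $A_i$ and $A_j$, and fixes the other $A_l$. Thus $s_\alpha\in G$, and minimality gives
$$0\le h'\cdot s_\alpha(\omega')-h'\cdot\omega'=(\omega'\cdot\alpha)(h'\cdot\alpha).$$
By (8), $\omega'\cdot\alpha\ge0$. Condition (iii) excludes equality. ∎

**Lemma 3.2.** *For small $\varepsilon>0$, the class $\Omega=\omega'-\varepsilon\sum C_i$ is a Kähler class on $Y$.*

*Proof.* The orthogonal complement of $\omega'$ is negative definite. So only finitely many integral classes $u$ satisfy $u^2\ge-4$ and $0<\omega'\cdot u\le1$. By Lemma 3.1, there is therefore $c>0$ with $\omega'\cdot u(E)\ge c$ for all $(-1)$-curves $E$.

Formula (3) gives $\Omega\cdot E\ge c/2-2\varepsilon$, which is positive for $\varepsilon<c/4$. Also $\Omega\cdot C_i=4\varepsilon>0$. Thus $\Omega$ is positive on all irreducible curves of negative square.

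For small $\varepsilon$ we have $\Omega^2>0$ and $\Omega\cdot h>0$. By the Hodge index theorem, $\Omega$ is then positive on the remaining curves. The Nakai–Moishezon criterion for real classes [CP] shows that $\Omega$ is ample, hence Kähler. ∎

Choose a Kähler form in the class $\Omega$, and let $X'$ be the rational blow-down. By Proposition 2.2, it has symplectic class $\omega'$, canonical class $K$, and a packing in the classes $A_1,\dots,A_k$.

An element of $G$ takes $\omega'$ to $\omega$. By (F3), it is induced by a symplectomorphism $X'\to X$. The image of the packing represents the classes $A_1,\dots,A_k$ in some order. This completes the proof of Theorem 0.2. ∎

## 4. The largest packings and applications

### 4.1. Proof of Theorem 0.1

*The upper bound.* The classes of a packing are linearly independent, so $k\le n+1$.

If $k=n+1$, then (4) reads $(1-\mathrm i)^n=(1+\mathrm i)^n$. Hence $n\equiv0\pmod4$.

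If $k=n$, then $V'$ is non-degenerate of dimension one, and its Gauss sum is $1\pm\mathrm i$. In this case (4) gives $n\equiv0$ or $1\pmod 4$. Therefore $k\le\nu(n)$.

*The construction.* We use two modifications of a surface at a point.

1. Blow up the point, and then three distinct points of the exceptional curve. These four blow-ups create one rational curve of square $-4$.

2. Blow up the point, and then a point of the exceptional curve. This gives a chain of curves with squares $(-2,-1)$. Blow up its node to get $(-3,-1,-2)$, and then the right-hand node to get $(-3,-2,-1,-3)$. Blow up a general point of the $(-1)$-curve to get $(-3,-2,-2,-3)$. Finally, blow up the three nodes of this chain. These eight blow-ups create four disjoint rational curves of square $-4$.

Write $n=4j+s$ with $0\le s\le3$. Start with the Hirzebruch surface $\mathbb F_4$, its section of square $-4$, and a disjoint section $\Sigma$ of square $4$. All modifications will be made at distinct points outside these two sections.

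Apply the second modification $j$ times. If $s\le2$, make $s$ ordinary blow-ups in addition. If $s=3$, apply the first modification once instead. The resulting surface $Y$ has $k$ disjoint rational curves of square $-4$, where
$$(b_2(Y),\,k)=\begin{cases}(8j+2+s,\ 4j+1),& s\le2,\\ (8j+6,\ 4j+2),& s=3.\end{cases}$$
In each case $k=\nu(n)$ and $b_2(Y)-k=n+1$.

Choose a Kähler form on $Y$ and take the rational blow-down $X$. It contains the symplectic sphere $\Sigma$ and has $b_1=0$, so it is rational by (F1). It has $b_2=n+1$ and a packing by $\nu(n)\ge1$ planes. Its intersection form is odd by (F5), so it is diffeomorphic to $X_n$. ∎

### 4.2. Application: monotone del Pezzo surfaces

**Theorem 4.1.** *Let $n\le 8$.*

*(a) If $\omega=-K$, then the largest packing of $X_n$ has two planes for $n=7$, and one plane for all other $n$.*

*(b) If $\omega$ is sufficiently close to $-K$ and is not orthogonal to any root, then the largest packing has $\nu(n)$ planes.*

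*Proof.* (a) Condition (ii) holds automatically. Condition (iii) says that no root is congruent to a sum $A_i+A_j$. The class $H$ alone satisfies all four conditions, so there is always one plane.

Let $A_1,A_2$ be an orthogonal system. Then $n\ge3$, by the computation in Section 4.1. We compare this system with the pair $H,\ E_1+E_2+E_3$, whose sum is congruent to the root $H-E_1-E_2-E_3$.

For $n=3$ these are the only two classes with $P=1$. For $n\ge4$ this pair has $\delta=1$, so by Lemma 2.1 every pair with $\delta=1$ is equivalent to it. In both cases (iii) fails.

It remains to consider $n\ge4$ and $A_1+A_2\equiv K$. Then $9-n=K^2\equiv2\pmod4$, so $n=7$. The pair $H,\ E_1+\dots+E_7$ is an example. A characteristic vector in $H_2(X_7;\mathbb Z)$ has square $2 \bmod 8$, so it is not a root. Hence (iii) holds and this pair is represented by a packing.

Three disjoint planes would give $A_1+A_2\equiv K\equiv A_1+A_3$, which is impossible.

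(b) Since $K^2>0$, there are only finitely many triangle classes. Thus (ii) holds near $-K$, and (iii) holds by assumption. Theorem 0.1 provides an orthogonal system of length $\nu(n)$. It satisfies (iv), because a system that violates (iv) has length one and $\nu(8)=9$. Now apply Theorem 0.2. ∎

The two numbers compare as follows.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| monotone form | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 2 | 1 |
| general nearby form | 1 | 1 | 1 | 2 | 5 | 5 | 5 | 6 | 9 |

### 4.3. An example: four blow-ups

Let $n=4$ and $\omega=H-\sum\mu_iE_i$, with $0<\mu_i<1/3$. The classes with $P=1$ are $H$, the four sums $E_i+E_j+E_l$, and $K$. The last one has odd intersection with each of the others. So a packing by five planes must represent the first five classes.

The triangle classes congruent to one of these five are
$$H-2E_i,\qquad E_i+E_j-E_l,\qquad 2H-E_i-E_j-E_l-2E_m,$$
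with distinct indices. The roots congruent to a sum of two of them are $E_i-E_j$ and $\pm(H-E_i-E_j-E_l)$.

By Theorem 0.2, there are five disjoint Lagrangian planes if and only if the four numbers $\mu_i$ are distinct and every three of them satisfy the strict triangle inequalities.

### 4.4. Some open questions

For $n\ge10$, the canonical class has negative square and the arguments of Section 3 no longer apply. Is it still true that classes which can be represented disjointly two at a time can be represented disjointly all at once?

For $n\le9$, are two packings in the same classes always related by a symplectomorphism?

## Appendix. Lattices and finite quadratic forms

The signature $\sigma \bmod 8$ of a non-degenerate finite quadratic form $q:F\to\mathbb Q/2\mathbb Z$ is determined by Milgram's formula
$$\sum_{x\in F}e^{\pi \mathrm i q(x)}=|F|^{1/2}e^{\pi \mathrm i\sigma/4}.$$

**(A1)** [N1, Corollaries 1.10.2 and 1.12.3]. Let $q$ be a non-degenerate form on $(\mathbb Z/2)^a$ of signature $2-r \bmod 8$. If $r>a$, then $q$ is the discriminant form of an even lattice of signature $(1,r-1)$. If moreover $r\le20$ and $22-r>a$, this lattice embeds primitively in the even unimodular lattice of signature $(3,19)$.

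**(A2)** [N3, §1.9]; see also [AN, Appendix]. Let $q$ be a non-degenerate quadratic form on a 2-elementary group, and let $\varphi$ be an isometry between two subgroups. Suppose that the characteristic element lies in neither subgroup, or that it lies in both and is fixed by $\varphi$. Then $\varphi$ extends to an automorphism of $q$.

**(A3)** [N1, Theorem 3.6.3]. For an even hyperbolic 2-elementary lattice, every automorphism of the discriminant form is induced by an isometry of the lattice.

**(A4)** [Wa]. For $n\le9$, the isometry group of the lattice $\langle1\rangle\oplus\langle-1\rangle^n$ is generated by reflections in vectors of square $\pm1$, in the vectors $E_i-E_j$, and, if $n\ge3$, in $H-E_1-E_2-E_3$.
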